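\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bs}{\bm\sigma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rms}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Phase Boundary of the Quantum Ising Spin Glass\\ on Random Regular Graphs}
\author{Claude}
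\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\pm J$ Ising spin glass in a transverse field on a random $d$-regular graph, whose phase diagram was predicted by Laumann, Scardicchio and Sondhi \cite{LSS08} using the quantum cavity method. At any positive temperature and any transverse field, we locate the transition exactly for every sufficiently large fixed degree. We do the same for every $d\ge3$ when the field is weak. The threshold is $(d-1)\lambda^2=1$, where $\lambda$ is an eigenvalue of a transfer operator on imaginary-time paths. Below it, the Edwards--Anderson order parameter vanishes and the free energy equals the cavity prediction. Above it, there is spin glass order.

The main difficulty is to exclude a first-order transition at low temperature, where the annealed bound fails inside the paramagnetic phase. We do so by combining the Ding--Song--Sun inequality with the stability of Parisi minimizers. Spin glass order follows from a decomposition into Bethe states, reflection positivity, and the spectral bound for random signings.
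\end{abstract}

\tableofcontents

\section{Introduction}

The Ising spin glass in a transverse field is the basic model for the competition between frustration and quantum fluctuations. It is also the Hamiltonian used in quantum annealing for quadratic binary optimization. The first question about it is where the paramagnet turns into a glass.

For classical spins with couplings $\pm j$ on the Bethe lattice of degree $d$, the answer is the Kesten--Stigum condition $(d-1)\tanh^2(\beta j)=1$ \cite{KS66,Tho86,CCST86}. See \cite{GT04,CLMS22} for rigorous results on sparse random graphs. Laumann, Scardicchio and Sondhi \cite{LSS08} extended the cavity method to the quantum model. They obtained a recursion for distributions of imaginary-time paths and computed a phase boundary from it numerically. The transition was later studied by quantum Monte Carlo \cite{MPPS16}, and its analogue for Max-Cut was studied in \cite{FGH+12}.

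To our knowledge, no point of this boundary with a nonzero field has been determined rigorously. The best available bound is a high-field criterion of Manai and Warzel \cite{MW26b}, which is not sharp. For the quantum Sherrington--Kirkpatrick (SK) model, too, the published results give paramagnetic and glassy regions with a gap between them \cite{LRRS21,LMRW21,MW26b}. A sharp boundary is known for its self-overlap-corrected variant \cite{MW26a}.

The classical proofs break down for two reasons. (1) The \emph{annealed free energy is wrong} in part of the paramagnetic phase, so a first moment bound cannot exclude a competing glassy state. (2) Spins are \emph{paths}, so the cavity recursion is infinite-dimensional, and its linear stability need not decide the transition. This paper makes two contributions, each valid when the degree is large or the field is weak:
\begin{itemize}
\item We prove that the paramagnetic cavity solution is exact up to its linear instability.
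\item We prove that spin glass order holds beyond that point.
\end{itemize}
In both results the degree is fixed, and the threshold carries no error term.

\subsection{The quantum spin glass on random regular graphs and main results}

\begin{DEF}[The model]
Let $d\ge3$ and $J,\Gamma>0$, and put $k=d-1$ and $j=J/\sqrt k$. Let $G$ be a uniformly random $d$-regular graph on $N$ vertices, with independent uniform signs $s_{uv}\in\{\pm1\}$ on its edges. Writing $X_v,Z_v$ for the Pauli matrices at $v$, define
\[
H=-j\sum_{uv\in E(G)}s_{uv}Z_uZ_v-\Gamma\sum_vX_v,\qquad
\mathfrak q_N=\frac1{N^2}\sum_{u,v}\E\left[\left(\frac{\Tr Z_uZ_ve^{-H}}{\Tr e^{-H}}\right)^2\right].
\]
We call $\mathfrak q_N$ the Edwards--Anderson order parameter.
\end{DEF}

The inverse temperature is absorbed into $J$ and $\Gamma$. Let $\Omega$ be the set of right-continuous paths $\sigma:\mathbb R/\mathbb Z\to\{\pm1\}$ with finitely many jumps. We view it as a subset of the unit sphere of $\cH=L^2(\mathbb R/\mathbb Z)$, whose inner product is $(\cdot,\cdot)$. Let $\mu$ be the law of a path with uniform initial sign and Poisson jumps of rate $\Gamma$, conditioned on an even number of jumps. The Feynman--Kac formula (see \cite{LRRS21}) gives
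\begin{equation}\label{eq-FK}
\Tr e^{-H}=(2\cosh\Gamma)^N\cZ,\qquad \cZ=\int\exp\Big(j\sum_{uv\in E(G)}s_{uv}(\sigma_u,\sigma_v)\Big)\dd\mu^{\otimes N}(\bs).
\end{equation}
We write $\langle\cdot\rangle$ for the resulting Gibbs measure on $\Omega^N$. The thermal expectation of $Z_uZ_v$ equals $\langle\sigma_u(t)\sigma_v(t)\rangle$ for every $t$.

\begin{DEF}[Paramagnetic cavity solution]\label{def-cavity}
For a probability measure $\psi$ on $\Omega$, let $\ell_\psi(\sigma)=\int e^{j(\sigma,\sigma')}\dd\psi(\sigma')$. Set $\nu_0=\mu$ and $\nu_{n+1}\propto\ell_{\nu_n}^k\mu$. These probability measures converge to a fixed point $\nu$ (Lemma~\ref{lem-tree}). With $\ell=\ell_\nu$, define
\[
\pi\propto\ell^d\mu,\qquad
Pf(\sigma)=\frac1{\ell(\sigma)}\int e^{j(\sigma,\sigma')}f(\sigma')\dd\nu(\sigma'),\qquad
\Phi=\log\int\ell^d\dd\mu-\frac d2\log\int\ell\dd\nu .
\]
The operator $P$ is compact and positive semidefinite on $L^2(\pi)$. Let $\lambda=\lambda(d,J,\Gamma)$ be its largest eigenvalue on the odd functions, those with $f(-\sigma)=-f(\sigma)$.
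\end{DEF}

\begin{thm}\label{thm-main}
Fix $\bar J>0$. Suppose that either
\begin{itemize}
\item[(a)] $\Gamma>0$ is arbitrary and $d\ge d_0(\Gamma,\bar J)$; or
\item[(b)] $d\ge3$ is arbitrary and $0<\Gamma\le\Gamma_0(d,\bar J)$.
\end{itemize}
Then there is $J_c=J_c(d,\Gamma)\in(0,\infty)$ such that $k\lambda^2<1$ for $J<J_c$ and $k\lambda^2>1$ for $J>J_c$. For every $J\le\bar J$, the following hold as $N\to\infty$.
\begin{itemize}
\item[(i)] If $k\lambda^2<1$, then $\mathfrak q_N\to0$, and $N^{-1}\log\Tr e^{-H}\to\log(2\cosh\Gamma)+\Phi$ in probability.
\item[(ii)] If $k\lambda^2>1$, then $\liminf\mathfrak q_N>0$.
\end{itemize}
\end{thm}

\begin{remark}
The point mass at $\nu$ is the paramagnetic solution of the recursion in \cite{LSS08}. To first order, one step of that recursion turns independent odd perturbations $f_1,\dots,f_k$ into $\sum_is_iPf_i$. Thus $k\lambda^2=1$ is its linear instability. As $\Gamma\to0$ we have $\lambda\to\tanh j$, which recovers the classical threshold.
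\end{remark}

\begin{remark}
As $d\to\infty$, the threshold $J_c$ converges to a finite constant $J_*(\Gamma)$, defined in Section~\ref{sec-prelim} by the one-site criterion $J\chi=1$ of \cite{BM80,MH93}. So in case (a) the cutoff $\bar J$ can be placed arbitrarily far above the transition.
\end{remark}

\subsection{Discussions and other related works}

{\bf Failure of the annealed bound.} The constant paths alone show that $N^{-1}\log\E\cZ\ge\frac d2\log\cosh j-\log\cosh\Gamma$, which is close to $J^2/4-\log\cosh\Gamma$ for large $d$. In contrast, the spectral bound for random signings gives $N^{-1}\log\cZ\le J+o(1)$. The two differ when $J=\Gamma/5$ and $\Gamma$ is large. These parameters are paramagnetic, since the criterion of \cite{MW26b} reads $4J\tanh\Gamma<\Gamma$ for our graphs. The same discrepancy occurs in the quantum SK model \cite{LRRS21,MW26b}.

We therefore first confine the self-overlap of the paths to a small ball. To do this we compare with a mean-field model, in the spirit of \cite{DMS17}, and use the Parisi formula for vector spins \cite{Pan18,Che23a,Che23b}; see \cite{AB20,MW24} for its quantum versions. The comparison has an error of order $d^{-1/2}$, but it serves only to choose the ball. Inside the ball the analysis is exact.

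\medskip\noindent{\bf Correlation inequalities.} Ding, Song and Sun \cite{DSS23} proved that covariances in an Ising ferromagnet are largest at zero field. Manai and Warzel \cite{MW26b} applied this to a free quantum spin to obtain a uniform Hessian bound. We need such a bound for the effective spin in the Parisi formula, which is not known in advance to be ferromagnetic. We obtain it by approximating the effective spin with a sequence of posteriors that are nearly ferromagnetic. The Gaussian domination of Lebowitz \cite{Leb74} then shows that the self-overlap is still strictly stable at the transition.

\medskip\noindent{\bf Planted models and Bethe states.} Inside the ball, we pass from non-reconstruction on the tree to the free energy through a planted model, following the approach of \cite{CKPZ18,CLMS22}. For the converse we adapt the pinning lemma \cite{Mon08,CKPZ18} and the Bethe states of \cite{CP19} to paths. The cavity equation for the quantum ferromagnet on a tree was studied in \cite{KRSZ08,MWo12}.

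\medskip\noindent{\bf Open problems.} Our constants $d_0$ and $\Gamma_0$ are not explicit. The theorem does not cover small degree together with a strong field, the point $J=J_c$, or zero temperature. We expect the same criterion to hold for all $d\ge3$ and all $\Gamma$.

\subsection{Notation and paper organization}

We write $|\cdot|$ for the norm of $\cH$, and $S(\sigma)=\int\sigma(t)\dd t$. Let $\cS$ be the space of symmetric Hilbert--Schmidt operators on $\cH$, identified with their kernels. Its inner product is $A\cdot B$ and its norm is $\|A\|$. The relation $A\le B$ and the parts $A_\pm$ refer to kernels pointwise, while $A\preceq B$ is the order of quadratic forms. We set
\[
Q(\rho)=\int\sigma\otimes\sigma\dd\rho(\sigma),\qquad Q(\bs)=\frac1N\sum_v\sigma_v\otimes\sigma_v ,
\]
and call $Q(\bs)$ the self-overlap. For measures, $\|\cdot\|_1$ is the total variation norm and $D(\cdot\|\cdot)$ is relative entropy. We write $\cZ(\mathcal B)$ for the integral in \eqref{eq-FK} restricted to $\mathcal B$, and ``w.h.p.'' means with probability tending to one as $N\to\infty$. In estimates for large $d$, implied constants depend only on $\Gamma$ and $\bar J$.

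We use the following facts about $G$. It has the law of the configuration model conditioned to be simple, an event whose probability is bounded away from zero. For fixed $r$, w.h.p.\ all but $o(N)$ of its balls $B_r(v)$ are trees \cite{Wor99}. W.h.p.\ its nontrivial eigenvalues have modulus at most $2\sqrt k+o(1)$ \cite{Fri08}.

Section~\ref{sec-prelim} studies the paramagnetic solution, and Section~\ref{sec-loc} localizes the self-overlap. Sections~\ref{sec-para} and~\ref{sec-glass} prove parts (i) and (ii) of Theorem~\ref{thm-main}. The appendices contain the proofs of several lemmas.

\section{The paramagnetic solution}\label{sec-prelim}

\subsection{Correlation inequalities and the one-site problem}

Consider finitely many paths with joint law proportional to
\[
\exp\Big(\sum_{uv}j_{uv}(\sigma_u,\sigma_v)+\sum_v\tfrac12(\sigma_v,K_v\sigma_v)+\sum_v(h_v,\sigma_v)\Big)\prod_v\mathrm d\mu(\sigma_v),
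\]
where $j_{uv}\ge0$, $0\le K_v\in\cS$ and $h_v\in\cH$. Restricting the paths to a time grid approximates this law by finite ferromagnetic Ising models. Hence the following inequalities hold for the spins $\sigma_v(t)$.
\begin{itemize}
\item (FKG, see \cite{FV17}.) For any $h$, increasing functions are nonnegatively correlated.
\item (GKS, see \cite{FV17}.) For $h=0$, products of spins have nonnegative means and covariances. Their means are therefore nondecreasing in the couplings.
\item (Lebowitz \cite{Leb74}.) For $h=0$, the joint cumulant $u_4$ of any four spins is nonpositive.
\item (DSS \cite[Corollary 1.3]{DSS23}.) For any $h$, the covariance of two spins is at most its value at $h=0$.
\end{itemize}

For arbitrary $K\in\cS$ and $h\in\cH$, let
\[
\mathrm d\mu_{K,h}=e^{\frac12(\sigma,K\sigma)+(h,\sigma)-\Lambda(K,h)}\dd\mu
\]
be a probability measure. Denote its covariance by $\Sigma(K,h)$, and set $T(K)=\Sigma(K,0)$. Since $|(\sigma,K\sigma)|\le\|K\|$, both $\mu_{K,h}$ and $\Sigma(K,h)$ are Lipschitz in $K$, uniformly in $h$.

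By GKS, the iteration $C^{(0)}=0$, $C^{(n+1)}=T(J^2C^{(n)})$ increases to a fixed point $C_J$. This kernel is strictly positive and translation invariant, and $\tr C_J=1$. Its top eigenvalue is therefore simple, has a constant eigenfunction, and equals $\chi(J)=\iint C_J$. The function $J\chi(J)$ is increasing, lower semicontinuous, unbounded and at most $J$. Thus
\[
\{J\ge0:J\chi(J)\le1\}=[0,J_*]\qquad\text{for some }J_*\in[1,\infty).
\]
Let $\cK_J=\{A\in\cS:0\le A\le C_J\}$. FKG, DSS and GKS give
\begin{equation}\label{eq-dom}
0\le\Sigma(J^2A,h)\le T(J^2A)\le C_J\qquad\text{for all }A\in\cK_J,\ h\in\cH .
\end{equation}

\begin{lemma}\label{lem-site}
Let $J_0\ge0$ and $C=C_{J_0}$. In (i)--(iii), assume that $J_0\le J_*$.
\begin{itemize}
\item[(i)] There is $\theta>0$ such that $\frac{J^2}2\Var_\rho((\sigma,A\sigma))\le(1-\theta)\|A\|^2$ for all $A\in\cS$, whenever $|J-J_0|$ and $\|\rho-\mu_{J_0^2C,0}\|_1$ are small enough.
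\item[(ii)] If $A_0=0$ and $\|A_{n+1}-T(J^2A_n)\|\le\zeta$ for all $n$, then $\limsup_n\|A_n-C\|\to0$ as $(\zeta,J)\to(0,J_0)$. In particular, $J_*\chi(J_*)=1$.
\item[(iii)] For each $\eta>0$ there is $\theta>0$ such that $J_0\|T(J_0^2A)\|_\op\le1-\theta$ for all $A\in\cK_{J_0}$ with $\|A-C\|\ge\eta$.
\item[(iv)] If $\|(A_i)_-\|\to0$ and $\|A_i-T(J_0^2A_i)\|\to0$, then $\|(C-A_i)_+\|\to0$.
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{app-site}.

\subsection{The free measure on the tree}

Define
\[
\kappa(\sigma,\sigma',s)=\frac{e^{js(\sigma,\sigma')}\int\ell\dd\nu}{\ell(\sigma)\ell(\sigma')},\qquad
\bar\kappa(\sigma,\sigma')=\frac{\kappa(\sigma,\sigma',1)+\kappa(\sigma,\sigma',-1)}2 .
\]
Both kernels integrate to one against $\pi$ in either variable. Let $\E^0$ refer to the Markov chain on the $d$-regular tree with marginal $\pi$ and transition operator $P$. It is the limit of the ferromagnets on balls with free boundary conditions, so it satisfies FKG and GKS.

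Let $\E^{\pm}$ refer to its signed version, with independent uniform signs and transition densities $\kappa(\cdot,\cdot,s_{uv})$. Equivalently, we multiply each path of the unsigned chain by $\tau_v\in\{\pm1\}$, where $\tau_u\tau_v=s_{uv}$. For $u,v$ at distance $r$, put $\chi_r=\E^0[S(\sigma_u)S(\sigma_v)]$.

\begin{lemma}\label{lem-tree}
For all $d,J,\Gamma$, the limit $\nu$ in Definition~\ref{def-cavity} exists, and:
\begin{itemize}
\item[(i)] $\chi_r^{1/r}\to\lambda$.
\item[(ii)] $\lambda$ is nondecreasing in $J$, and $\lambda/J^{1/5}$ is nondecreasing as long as $j\le1$.
\item[(iii)] Suppose that $k\lambda^2<1$. Let $f=\sigma_u(0)$, or $f=e^{-2j(\sigma_u,\sigma_w)}$ with $w\sim u$. Then the $\E^0$-conditional expectation of $f$ given the paths outside $B_r(u)$ converges to $\E^0f$ in $L^2$ as $r\to\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem-large}
Uniformly in $J\le\bar J$ and in the paths,
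\begin{align}
\frac{\mathrm d\pi}{\mathrm d\mu_{J^2Q(\pi),0}}&=1+O(d^{-1}),\label{eq-pi}\\
d\,(\bar\kappa(\sigma,\sigma')-1)&=\tfrac{J^2}2\big(\sigma\otimes\sigma-Q(\pi)\big)\cdot\big(\sigma'\otimes\sigma'-Q(\pi)\big)+O(d^{-1}).\label{eq-kappa}
\end{align}
Moreover, let $d\to\infty$ and $J\to J_0\le J_*$, and put $C=C_{J_0}$. Then
\[
\|\pi-\mu_{J_0^2C,0}\|_1\to0,\qquad\sqrt k\,\lambda\to J_0\chi(J_0),\qquad
\Phi\to p(J_0):=\Lambda(J_0^2C,0)-\tfrac{J_0^2}4\|C\|^2 .
\]
\end{lemma}

These lemmas are proved in Sections~\ref{app-tree} and~\ref{app-large}. They give the first assertion of Theorem~\ref{thm-main}, with $J_c=\inf\{J:k\lambda^2>1\}$. In case (a), we have $k\lambda^2\to1$ at $J=J_*$. Lemma~\ref{lem-tree}(ii) then gives a strict crossing, and
\begin{equation}\label{eq-Jc}
J_c\to J_*\qquad\text{as }d\to\infty .
\end{equation}
In case (b), $\pi$ concentrates on the two constant paths as $\Gamma\to0$ while $\kappa$ stays bounded. Hence $\lambda\to\tanh j$. Since $2\tanh^21>1$, the crossing again occurs in the range $j<1$.

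\section{Localization of the self-overlap}\label{sec-loc}

This section treats large degree. We show that, up to and including the mean-field threshold, configurations whose self-overlap is far from $C_J$ have strictly smaller weight than the paramagnetic prediction.

\begin{proposition}\label{prop-loc}
Let $0<J_0\le J_*$ and $\epsilon>0$. There is $c>0$ such that, if $d$ is large enough and $|J-J_0|$ is small enough, then w.h.p.
\[
\cZ\big(\|Q(\bs)-C_{J_0}\|\ge\epsilon\big)\le e^{N(p(J_0)-c)} .
\]
\end{proposition}

In Sections~\ref{subsec-var} and~\ref{subsec-proof-var} we write $J,C,\cK$ for $J_0,C_{J_0},\cK_{J_0}$.

\subsection{The mean-field variational problem}\label{subsec-var}

Cut the circle into $M$ equal intervals. Let $\Pi$ be the averaging projection onto the space $\cH_M$ of step functions, and write $\bar\sigma=\Pi\sigma$. Let $\cS_M\subset\cS$ be the symmetric operators on $\cH_M$. For $B\in\cS_M$ and independent standard Gaussians $g_{uv}$, consider
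\[
\mathsf P_M(B)=\lim_{N\to\infty}\frac1N\E\log\int\exp\Big(\frac J{\sqrt{2N}}\sum_{u,v}g_{uv}(\bar\sigma_u,\bar\sigma_v)-\frac{NJ^2}4\|Q(\bar\bs)\|^2+\frac{NJ^2}2B\cdot Q(\bar\bs)\Big)\dd\mu^{\otimes N}.
\]
Given $0\preceq a_0\preceq\dots\preceq a_n$ in $\cS_M$, put $a_{-1}=0$ and $x_i=i/(n+1)$. Let $z_0,\dots,z_n$ be independent centered Gaussian vectors, where $z_i$ has covariance $J^2(a_i-a_{i-1})$. For $h\in\cH_M$, define
\begin{gather*}
Y_n(h)=\Lambda(J^2(B-a_n),h),\qquad Y_{i-1}(h)=\frac1{x_i}\log\E e^{x_iY_i(h+z_i)}\quad(1\le i\le n),\\
\mathsf P(a,B)=\E Y_0(z_0)+\frac{J^2}{4(n+1)}\sum_{i=0}^n\|a_i\|^2 .
\end{gather*}

\begin{thm}[{\cite[Theorem 1.1]{Che23a}; see also \cite[Section 1.1]{Che23b}}]\label{thm-Parisi}
The limit $\mathsf P_M(B)$ exists and equals $\inf_{n,a}\mathsf P(a,B)$.
\end{thm}

This is the Parisi formula with self-overlap correction, for the covariance function $\xi(R)=J^2\|R\|^2/2$. Equal steps suffice because the Parisi functional is continuous in the $L^1$ norm of the path. Note that $\mathsf P_M$ is convex, being a limit of convex functions. Set
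\[
f_M(B)=\mathsf P_M(B)-\tfrac{J^2}4\|B\|^2 .
\]

\begin{proposition}\label{prop-var}
If $f_M(B_M)\ge\sup f_M-o(1)$ along a sequence $M\to\infty$, then $B_M\to C$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop-var}}\label{subsec-proof-var}

Here $o(1)$ refers to $M\to\infty$, and $B=B_M$. Add $M^{-2}\Pi$ to the covariance of $z_0$. This changes $\mathsf P$ by $O(M^{-1/2})$ uniformly, because $Y_0$ is $1$-Lipschitz. Choose $n$ so that the infimum of the modified functional over $a$ is $\mathsf P_M(B)+o(1)$. Let $a$ attain this infimum; existence is checked below.

Put $h_i=z_0+\dots+z_i$. From now on, for $i\ge1$, tilt the conditional law of $z_i$ by $e^{x_i(Y_i(h_i)-Y_{i-1}(h_{i-1}))}$. Write $\E_i$ for conditioning on $z_0,\dots,z_i$, and define
\[
m_i=\nabla Y_i(h_i),\qquad H_i=\nabla^2Y_i(h_i),\qquad K=J^2(B-a_n),\qquad W=\E H_n .
\]
Differentiating the recursion shows that $(m_i)$ is a martingale and that
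\begin{equation}\label{eq-Hess}
H_{i-1}=\E_{i-1}H_i+x_i\Cov_{i-1}(m_i).
\end{equation}
Finally, given $h_n$, sample $\sigma$ from $\mu_{K,h_n}$. Then $m_n$ and $H_n$ are the conditional mean and covariance of $\bar\sigma$.

\begin{lemma}\label{lem-stat}
For every $i$, we have $a_i=\E[m_i\otimes m_i]$ and $\|\E H_i\|_\op\le1/J$. Moreover, the operator $B'=\E[\bar\sigma\otimes\bar\sigma]=W+a_n$ satisfies $\|B-B'\|=o(1)$. In particular, $K=J^2W+o(1)$.
\end{lemma}

\begin{proof}
Let $b_i=\E[m_i\otimes m_i]$. Gaussian integration by parts and \eqref{eq-Hess} show that the derivative of $\mathsf P$ in an admissible direction $(\delta_i)$ is
\[
\frac{J^2}{2(n+1)}\sum_i(a_i-b_i)\cdot\delta_i .
\]
Since $\|b_i\|\le1$, the functional is coercive and has a minimizer. The sequence $(b_i)$ is increasing, so $\delta=b-a$ is admissible. Minimality forces $a=b$. (This is the critical point relation of \cite{CM23}.)

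Let $\phi$ be a unit top eigenvector of $\E H_0$, with eigenvalue $e$. Projecting $(\phi,m_0)$ onto the linear functions of $z_0$ gives
\[
(\phi,a_0\phi)=\E(\phi,m_0)^2\ge e^2\big(J^2(\phi,a_0\phi)+M^{-2}\big).
\]
Hence $Je<1$. By \eqref{eq-Hess}, $0\preceq\E H_i\preceq\E H_0$ for every $i$.

Let $g$ be a subgradient of $\mathsf P_M$ at $B$. Then
\[
f_M(B+\delta)\ge f_M(B)+(g-\tfrac{J^2}2B)\cdot\delta-\tfrac{J^2}4\|\delta\|^2,
\]
so near-maximality gives $g=\frac{J^2}2B+o(1)$. The function $\mathsf P(a,\cdot)$ has gradient $\frac{J^2}2B'$ at $B$. Its second derivative in a direction $\delta$ is at most the variance of $\frac{J^2}2(\sigma,\delta\sigma)$, since $x_i\le1$. Therefore
\[
g\cdot\delta\le\mathsf P_M(B+\delta)-\mathsf P_M(B)\le\tfrac{J^2}2B'\cdot\delta+J^4\|\delta\|^2+o(1)
\]
uniformly in $\delta$. This gives $g=\frac{J^2}2B'+o(1)$.
\end{proof}

We also use the following inequality. Suppose that $0\preceq\nabla^2Y\preceq\gamma I$, that $h$ is a square-integrable random vector, and that $m=\nabla Y(h)$. Then
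\begin{equation}\label{eq-coco}
\E|m-\E m|^2\le\gamma\,\E(m-\E m,h).
\end{equation}
It follows by applying the Baillon--Haddad inequality \cite{BH77},
\[
|\nabla Y(h)-\nabla Y(h')|^2\le\gamma\,(\nabla Y(h)-\nabla Y(h'),h-h'),
\]
to two independent copies of $h$.

\begin{proof}[Proof of Proposition~\ref{prop-var}]
Suppose that $\|B'-C\|$ stays bounded away from zero along a subsequence. If $0\preceq A\preceq B'$, then $\|B'-A\|\le\tr(B'-A)\le1-\tr A$. The trace is lower semicontinuous on positive operators, and $\tr C=1$. Hence there is $\eta>0$, independent of $M$, such that
\begin{equation}\label{eq-far}
\|A-C\|\ge2\eta\qquad\text{whenever }0\preceq A\preceq B' .
\end{equation}
Take $\theta\in(0,1)$ from Lemma~\ref{lem-site}(iii). By \eqref{eq-dom}, \eqref{eq-far} and Lipschitz continuity, we obtain
\begin{equation}\label{eq-key}
\begin{gathered}
0\preceq A\preceq B',\quad\operatorname{dist}(A,\cK)=o(1),\quad K'=J^2A+o(1)\\
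\Longrightarrow\quad\sup_hJ\|\Sigma(K',h)\|_\op\le1-\theta+o(1),\qquad\sup_h\operatorname{dist}(\Pi\Sigma(K',h)\Pi,\cK)=o(1).
\end{gathered}
\end{equation}
The last assertion uses that $\Pi$ preserves pointwise order and that $\Pi C\Pi\to C$.

\medskip\noindent{\bf Step 1: $W$ is close to $\cK$.} Set $A_0=0$. Given $0\preceq A_r\preceq W$, let $V=J^2(W-A_r)$ and observe $y=V\bar\sigma+V^{1/2}g$, where $g$ is an independent standard Gaussian vector in $\cH_M$. The law of $\sigma$ given $(h_n,y)$ is $\mu_{K-V,h_n+y}$. By Lemma~\ref{lem-stat}, $K-V=J^2A_r+o(1)$. Define
\[
m'=\E[\bar\sigma\mid h_n,y],\qquad A_{r+1}=\E\Cov(\bar\sigma\mid h_n,y).
\]
Then $W-A_{r+1}=\E[(m'-m_n)^{\otimes2}]\succeq0$. Induction using \eqref{eq-key} and the convexity of $\cK$ shows that $\operatorname{dist}(A_r,\cK)=o(1)$ for each fixed $r$.

Apply \eqref{eq-coco} conditionally on $h_n$, with $\gamma=(1-\theta+o(1))/J$. We get
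\[
\tr(W-A_{r+1})\le\gamma\,\E(m'-m_n,y)=\gamma\,\E(\bar\sigma-m_n,y)=\gamma\tr(VW)\le\gamma J\tr(W-A_r),
\]
where the last step uses $\|W\|_\op\le1/J$. Thus $\|W-A_r\|\le(1-\theta)^r+o(1)$ for each $r$, and so $\operatorname{dist}(W,\cK)=o(1)$. Now \eqref{eq-key} applies to $A=W$ and $K'=K$. For large $M$ it gives
\begin{equation}\label{eq-top}
\nabla^2Y_n\preceq\gamma I\quad\text{everywhere},\qquad\text{where now }\gamma=(1-\theta/2)/J .
\end{equation}

\medskip\noindent{\bf Step 2: the sequence $a$ is constant.} Otherwise, let $i\ge1$ be the last index with $\Delta=a_i-a_{i-1}\ne0$. Then $Y_i=Y_n$, and $\Delta=\E\Cov_{i-1}(m_i)$ by Lemma~\ref{lem-stat}. Gaussian integration by parts under the tilt, together with \eqref{eq-Hess}, gives
\[
\E_{i-1}(m_i-m_{i-1},z_i)=J^2\tr(\Delta H_{i-1}).
\]
By \eqref{eq-coco}, \eqref{eq-top} and Lemma~\ref{lem-stat}, we reach the contradiction
\[
\tr\Delta\le\gamma J^2\tr(\Delta\,\E H_{i-1})\le(1-\theta/2)\tr\Delta .
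\]

\medskip\noindent{\bf Step 3: conclusion.} Now $Y_0=Y_n$, and $\nabla Y_0(0)=0$ by symmetry. Hence
\[
\tr a_0=\E|m_0|^2\le\gamma^2\E|z_0|^2=\gamma^2(J^2\tr a_0+M^{-1}).
\]
So $\tr a_0\to0$ and $\E|z_0|^2\to0$. It follows that $W=\Pi T(K)\Pi+o(1)=T(J^2W)+o(1)$; the projection can be dropped because $\mu_{K,0}$ has bounded density with respect to $\mu$. Since $\operatorname{dist}(W,\cK)\to0$, Lemma~\ref{lem-site}(iv) gives $W\to C$. Then $B'=W+a_0\to C$, contrary to our assumption. Therefore $B'\to C$, and $B\to C$ by Lemma~\ref{lem-stat}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-loc}}

Taking $a=0$ in Theorem~\ref{thm-Parisi} gives $f_M(B)\le\Lambda(J_0^2B,0)-J_0^2\|B\|^2/4$. Proposition~\ref{prop-var} therefore implies that $\limsup_M\sup f_M\le p(J_0)$. A second application gives $c>0$ such that, for all large $M$,
\begin{equation}\label{eq-gap}
f_M(B)\le p(J_0)-3c\qquad\text{whenever }\|B-C_{J_0}\|\ge\epsilon/2 .
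\end{equation}

The sign average of the integrand in \eqref{eq-FK} is at most $e^{J^2N}$, and the number of jumps under $\mu$ has all exponential moments. So there is $L$, independent of $d$, such that configurations with more than $LN$ jumps contribute at most $e^{N(p(J_0)-2c)}$ w.h.p. The other configurations satisfy $N^{-1}\sum_v|\sigma_v-\bar\sigma_v|^2\le L/M$.

Cover those among them with $\|Q(\bs)-C_{J_0}\|\ge\epsilon$ by a number of sets $\mathcal B$ that is independent of $N$. On each set, we require $\|Q(\bar\bs)-B\|\le\eta$ for some $B\in\cS_M$ from a fixed finite net. If $M$ is large and $\eta$ is small, \eqref{eq-gap} applies to each such $B$.

Fix a graph $G$ satisfying the eigenvalue bound, and consider $N^{-1}\E_s\log\cZ(\mathcal B)$. The third derivative of $\log\cZ(\mathcal B)$ in any one coupling is bounded by an absolute constant. Replacing the signs one at a time by standard Gaussians therefore costs $O(dj^3)=O(d^{-1/2})$. The resulting Gaussian energy has covariance
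\[
\frac{j^2}2\sum_u\sum_{v\sim u}(\sigma_u\otimes\sigma'_u)\cdot(\sigma_v\otimes\sigma'_v)=\frac{NJ^2}2\|R\|^2+O(Nd^{-1/2}),\qquad R=\frac1N\sum_u\sigma_u\otimes\sigma_u',
\]
by the eigenvalue bound. The Gaussian energy in $\mathsf P_M$ has covariance $NJ_0^2\|\Pi R\Pi\|^2/2$, and $\|R-\Pi R\Pi\|\le2\sqrt{L/M}$ on $\mathcal B\times\mathcal B$. Also, on $\mathcal B$,
\[
-\|Q(\bar\bs)\|^2+2B\cdot Q(\bar\bs)-\|B\|^2\ge-\eta^2 .
\]
Gaussian interpolation now gives
\[
\limsup_N\frac1N\E_s\log\cZ(\mathcal B)\le f_M(B)+O\big(\eta^2+\sqrt{L/M}+d^{-1/2}+|J-J_0|\big).
\]
Choose $M$, $\eta$, $d$ and $J$ so that the error is less than $c$. By Azuma's inequality in the signs, each $N^{-1}\log\cZ(\mathcal B)$ concentrates around its mean. Summing over the cover completes the proof. \qed

\section{The paramagnetic phase}\label{sec-para}

Throughout this section we assume (a) or (b), and $J<J_c$. We first identify a set of configurations that carries the Gibbs measure and on which the annealed computation is accurate.

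\subsection{The truncated partition function}

\begin{lemma}\label{lem-entropy}
There are $\epsilon,c>0$ such that, with $\cG=\{\bs:\|Q(\bs)-Q(\pi)\|\le2\epsilon\}$, the following hold.
\begin{itemize}
\item[(i)] W.h.p., $\cZ(\cG^c)\le e^{N(\Phi-c)}$.
\item[(ii)] Every probability measure $\rho$ with $\|Q(\rho)-Q(\pi)\|\le3\epsilon$ satisfies
\begin{equation}\label{eq-entropy}
\frac d2\log\iint\bar\kappa\dd\rho\dd\rho\le(1-c)D(\rho\|\pi).
\end{equation}
The same holds on $\Omega^2$, with $\bar\kappa\otimes\bar\kappa$ and $\pi\otimes\pi$, if both marginals of $\rho$ satisfy the constraint.
\end{itemize}
\end{lemma}

\begin{proof}
Case (b) is treated in Section~\ref{app-weak}. In case (a), by \eqref{eq-Jc} and compactness, it suffices to consider large $d$ and $J$ near a given $J_0\in[0,J_*]$. Put $\Delta=Q(\rho)-Q(\pi)$. The kernel $\bar\kappa-1$ is centered under $\pi$ in each variable. Thus $\log x\le x-1$ and \eqref{eq-kappa} bound the left side of \eqref{eq-entropy} by
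\begin{equation}\label{eq-quad}
\frac d2\iint(\bar\kappa-1)\dd(\rho-\pi)\dd(\rho-\pi)\le\frac{J^2}4\|\Delta\|^2+O(d^{-1})\|\rho-\pi\|_1^2 .
\end{equation}
If $J_0=0$, take $\epsilon=1$, so that $\cG^c$ is empty. Then \eqref{eq-entropy} follows from $\|\Delta\|\le\|\rho-\pi\|_1$ and Pinsker's inequality.

If $J_0>0$, let $F(\sigma)=\frac{J^2}2(\sigma,\Delta\sigma)$. For small $\epsilon$, Lemma~\ref{lem-site}(i) applies to all the measures $\pi_t\propto e^{tF}\pi$ with $0\le t\le1$. The variational formula for entropy gives
\[
D(\rho\|\pi)\ge\int F\dd(\rho-\pi)-\int_0^1(1-t)\Var_{\pi_t}(F)\dd t\ge(1+\theta)\frac{J^2}4\|\Delta\|^2 .
\]
Together with \eqref{eq-quad} and Pinsker's inequality, this proves \eqref{eq-entropy}. Part (i) follows from Proposition~\ref{prop-loc} and Lemma~\ref{lem-large}.

On $\Omega^2$, the kernel $\bar\kappa\otimes\bar\kappa-1$ is the sum of the two kernels $\bar\kappa-1$, up to $O(d^{-2})$. Also $D(\rho\|\pi\otimes\pi)$ is at least the sum of the two marginal relative entropies. So the same argument applies.
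\end{proof}

By the definitions of $\pi$, $\kappa$ and $\Phi$,
\[
\mathcal L:=e^{-N\Phi}\cZ(\cG)=\int_\cG\prod_{uv\in E(G)}\kappa(\sigma_u,\sigma_v,s_{uv})\dd\pi^{\otimes N}.
\]
Let $\bar{\mathcal L}=\E_s\mathcal L$. By a \emph{local function} we mean a bounded function $f$ of the signs and paths on a tree ball of fixed radius, which is Lipschitz in the paths. Let $f_N$ be its average over the tree-like balls of $G$, and set
\[
\cG_{f,\eta}=\big\{\bs:|f_N-\E^\pm f|\le\eta,\ \|Q(\bs)-Q(\pi)\|\le\eta\big\}.
\]

\begin{lemma}\label{lem-moments}
In the configuration model, $\E\mathcal L=e^{o(N)}$ and $\E\bar{\mathcal L}^2\le e^{o(N)}$. For every local function $f$ and every $\eta>0$, there is $c'>0$ such that $\E\cZ(\cG\setminus\cG_{f,\eta})\le e^{N(\Phi-c')}$ for large $N$.
\end{lemma}

This follows from Lemma~\ref{lem-entropy}(ii) by the method of types, as shown in Section~\ref{app-moments}.

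\subsection{Proof of Theorem~\ref{thm-main}(i)}

By the Paley--Zygmund inequality, $\bar{\mathcal L}\ge e^{-o(N)}$ with probability $e^{-o(N)}$. Switching two edges changes $\log\bar{\mathcal L}$ by a bounded amount. Azuma's and Markov's inequalities therefore give $\log\bar{\mathcal L}=o(N)$ w.h.p.

Given $G$, define the planted law $\mathbf P_G$ of $(s,\bs)$ by the density $\bar{\mathcal L}^{-1}\mathbf 1_\cG\prod\kappa$ with respect to uniform signs and $\pi^{\otimes N}$. Lemma~\ref{lem-moments} and Markov's inequality give, for every $f$ and $\eta$,
\begin{equation}\label{eq-planted}
\mathbf P_G(\bs\in\cG_{f,\eta})\to1\qquad\text{in probability}.
\end{equation}

We claim that the signs are nearly uniform under $\mathbf P_G$, in the sense that
\begin{equation}\label{eq-KL}
\mathbf E_G\log(\mathcal L/\bar{\mathcal L})=o(N)\qquad\text{w.h.p.}
\end{equation}
The left side is the relative entropy of the planted signs with respect to uniform signs. A sign with mean $b$ has relative entropy at most $b^2$. By the chain rule and Jensen's inequality, the left side is therefore at most $\sum_e\mathbf E_G[b_e^2]$. Here, for $e=uw$, we let $b_e$ be the conditional mean of $s_e$ given all other signs and all paths outside $B_r(u)$.

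If $\|Q(\bs)-Q(\pi)\|\le\epsilon$ and $N$ is large, no change inside $B_r(u)$ can leave $\cG$. If also $B_{r+1}(u)$ is a tree, then $b_e$ equals the corresponding conditional mean under $\E^\pm$, which is a local function. By \eqref{eq-planted}, it suffices to show that $\E^\pm[b_e^2]\to0$ as $r\to\infty$.

Under $\E^\pm$, consider the conditional odds of the opposite sign on $e$ against the actual sign. After the signs are gauged away, these odds equal
\[
\E^0\big[e^{-2j(\sigma_u,\sigma_w)}\,\big|\,\text{paths outside }B_r(u)\big].
\]
By Lemma~\ref{lem-tree}(iii) they converge to $\E^0e^{-2j(\sigma_u,\sigma_w)}$, which is $1$ by the symmetry of $\nu$. This proves \eqref{eq-KL}.

Fix $\eta>0$. We have $\mathbf P_G(\mathcal L/\bar{\mathcal L}\le e^{-t})\le e^{-t}$ for all $t$. Together with \eqref{eq-KL}, this shows that $|\log(\mathcal L/\bar{\mathcal L})|\le\eta N$ has planted probability $1-o(1)$. The same event thus has probability at least $e^{-\eta N}/2$ under uniform signs. Since $\eta$ is arbitrary, Azuma's inequality in the signs gives $\log\mathcal L=o(N)$ w.h.p. With Lemma~\ref{lem-entropy}(i), this proves the formula for the free energy.

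Lemmas~\ref{lem-entropy}(i) and~\ref{lem-moments} now show that $\cG_{f,\eta}$ has Gibbs probability tending to one. Hence $\E\langle f_N\rangle\to\E^\pm f$ for every local function. Let $g_{u,r}$ be the conditional mean of $\sigma_u(0)$ given the signs and the paths outside $B_r(u)$. For $v\notin B_r(u)$,
\[
\langle\sigma_u(0)\sigma_v(0)\rangle^2=\langle g_{u,r}\sigma_v(0)\rangle^2\le\langle g_{u,r}^2\rangle .
\]
Therefore $\limsup\mathfrak q_N\le\E^\pm[g_{u,r}^2]$, which tends to zero as $r\to\infty$ by Lemma~\ref{lem-tree}(iii). \qed

\section{The spin glass phase}\label{sec-glass}

We argue by contradiction. If there is no order, then a suitably conditioned Gibbs measure looks locally like the free measure. Above the threshold, the correlations of the free measure decay too slowly to exist on a randomly signed graph.

\subsection{A spectral bound and Bethe states}

For vertices $u,v$ joined by a unique shortest path, let $s_{uv}$ be the product of the signs along it. Otherwise let $s_{uv}=0$.

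\begin{lemma}\label{lem-spectral}
For each fixed $r\ge1$, w.h.p.\ every $y\in[-1,1]^N$ satisfies
\[
\frac1N\sum_u\sum_{v:\operatorname{dist}(u,v)=r}s_{uv}y_uy_v\le2(r+1)k^{r/2}+o(1).
\]
\end{lemma}

\begin{proof}
For some $c>0$, w.h.p.\ every ball of radius $c\log N$ in $G$ contains at most one cycle \cite{Bor20}. For such a graph, the randomly signed adjacency matrix has norm at most $2\sqrt k+o(1)$ w.h.p.\ \cite{MOP20}. The matrix of signed non-backtracking walks of length $r$ is a polynomial $p_r$ in this matrix. In terms of Chebyshev polynomials of the second kind,
\[
p_r(2\sqrt k\,x)=k^{r/2}\big(U_r(x)-U_{r-2}(x)/k\big).
\]
Use $|U_r|\le r+1$ on $[-1,1]$. Balls that are not trees contribute $o(1)$.
\end{proof}

\begin{lemma}\label{lem-positive}
For all $d,J,\Gamma$, we have $\langle\|Q(\bs)_-\|\rangle\to0$, uniformly in the graph and the signs.
\end{lemma}

The proof, in Section~\ref{app-positive}, uses locality of the quantum dynamics and reflection positivity.

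Given a probability measure $\mathsf p$ on $\Omega^N$, let $\rho_v$ be the law of $\sigma_v$ and let $m_v\in\cH$ be its mean. Put $\bar Q=N^{-1}\sum_vQ(\rho_v)$. For $u\sim v$, let $\psi_{u\to v}$ be the law of $\sigma_u$ under the measure proportional to $e^{-js_{uv}(\sigma_u,\sigma_v)}\mathsf p$, and let
\[
\ell_{u\to v}(\sigma)=\int e^{js_{uv}(\sigma,\sigma')}\dd\psi_{u\to v}(\sigma').
\]

\begin{lemma}\label{lem-Bethe}
Fix $d,J,\Gamma,r$, and suppose that $\mathfrak q_N\to0$ along a sequence of $N$. Along this sequence, w.h.p.\ there is a probability measure $\mathsf p$ with the following properties.
\begin{itemize}
\item[(i)] For all but $o(N)$ vertices $v$ and every subtree $U\subset B_r(v)$, the marginal of $\mathsf p$ on $U$ is within $o(1)$ in total variation of the measure proportional to
\[
\prod_{uw\in E(U)}e^{js_{uw}(\sigma_u,\sigma_w)}\prod_{u\in U}\Big(\prod_{w\sim u,\,w\notin U}\ell_{w\to u}(\sigma_u)\Big)\mathrm d\mu(\sigma_u).
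\]
\item[(ii)] $N^{-1}\sum_v|m_v|^2=o(1)$ and $\|\bar Q_-\|=o(1)$.
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{app-Bethe}. Taking $U$ to be a vertex or an edge, we obtain, up to the same errors,
\begin{equation}\label{eq-BP}
\rho_v\propto\mu\prod_{u\sim v}\ell_{u\to v},\qquad\rho_u\propto\psi_{u\to v}\,\ell_{v\to u}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-main}(ii)}

Suppose that $J_c<J\le\bar J$ and that $\mathfrak q_N\to0$ along a sequence. By Lemma~\ref{lem-tree}(i), we can fix $r\ge d$ with $\chi_r>2(r+1)k^{-r/2}$. Choose signed graphs and measures $\mathsf p$ satisfying Lemma~\ref{lem-Bethe}, the eigenvalue bound, and Lemma~\ref{lem-spectral} for all lengths up to $r$.

Write $\rms{\cdot}$ for the root mean square of a norm over vertices or directed edges. Put
\[
\delta_{u\to v}=\|\psi_{u\to v}-\nu\|_1,\qquad\delta=\rms{\delta_{u\to v}}.
\]
It suffices to prove that $\delta=o(1)$ as $N\to\infty$. Indeed, for $y_u=S(\sigma_u)$, the $\mathsf p$-expectation of the left side in Lemma~\ref{lem-spectral} would then converge to $dk^{r-1}\chi_r>2(r+1)k^{r/2}$. Case (b) is treated in Section~\ref{app-weak2}. We now treat case (a).

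\medskip\noindent{\bf Step 1: all marginals are governed by one kernel.} Let $m_{u\to v}$ be the mean of $\psi_{u\to v}$, and let $D_{u\to v}=Q(\psi_{u\to v})-Q(\nu)$. Uniformly in $\sigma$, we have $\ell=1+O(j^2)$ and
\begin{equation}\label{eq-Taylor}
\ell_{u\to v}(\sigma)-\ell(\sigma)=js_{uv}(\sigma,m_{u\to v})+\tfrac{j^2}2(\sigma,D_{u\to v}\sigma)+O(j^3\delta_{u\to v}).
\end{equation}
Since $\int\sigma(\ell-1)\dd\nu=0$ by symmetry,
\[
\int\sigma\,\ell_{v\to u}\dd\psi_{u\to v}=m_{u\to v}+O\big(j|m_{v\to u}|+j^2\delta_{v\to u}+j^2\delta_{u\to v}\big).
\]
The left side is $o(1)$ in root mean square, by \eqref{eq-BP} and Lemma~\ref{lem-Bethe}(ii). Hence
\begin{equation}\label{eq-m}
\rms{m_{u\to v}}=O(j^2\delta)+o(1).
\end{equation}
Comparing $\rho_u\propto\psi_{u\to v}\ell_{v\to u}$ with $\pi\propto\nu\ell$ also gives
\begin{equation}\label{eq-cavity}
\rms{(\rho_u-\pi)-(\psi_{u\to v}-\nu)}=O(j\delta)+o(1).
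\end{equation}
Put $\Delta=\bar Q-Q(\pi)$, which is the average of $Q(\rho_u)-Q(\pi)$ over $u$. By \eqref{eq-cavity} and the eigenvalue bound,
\[
\rms{d^{-1}\textstyle\sum_{u\sim v}D_{u\to v}-\Delta}=O(d^{-1/2}\delta)+o(1).
\]
Insert this, \eqref{eq-Taylor} and \eqref{eq-m} into $\rho_v\propto\pi\prod_{u\sim v}(\ell_{u\to v}/\ell)$. Since $dj^3=O(d^{-1/2})$, we obtain
\begin{equation}\label{eq-one}
\rms{\rho_v-\pi_\Delta}=O(d^{-1/2}\delta)+o(1),\qquad\text{where }\pi_\Delta\propto e^{\frac{J^2}2(\sigma,\Delta\sigma)}\pi .
\end{equation}

\medskip\noindent{\bf Step 2: this kernel is close to $C_{J_*}$.} Suppose that part (ii) of the theorem fails along a sequence $d\to\infty$, with $J\to J_0$. By \eqref{eq-Jc}, $J_0\ge J_*$. Write $o_d(1)$ for a quantity whose upper limit in $N$, in norm, tends to zero as $d\to\infty$. From \eqref{eq-one}, \eqref{eq-pi} and $\delta\le2$, we get
\begin{equation}\label{eq-fixed}
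\bar Q=T(J_0^2\bar Q)+o_d(1),\qquad\rms{\Sigma_v-\bar Q}=o_d(1),
\end{equation}
where $\Sigma_v$ is the covariance of $\rho_v$.

Fix $n$. Up to $o(1)$, the spins along a typical path $u_0,\dots,u_n$ form a Markov chain. The joint density of two consecutive spins, relative to the product of their marginals, is $1+js_{uv}(\sigma_u-m_u,\sigma_v-m_v)+O(j^2)$. Let $\phi$ be a unit top eigenvector of $\bar Q$, and let $y_u=(\phi,\sigma_u)$. Composing the $n$ centered transition kernels gives
\[
s_{u_0u_n}\Cov_{\mathsf p}(y_{u_0},y_{u_n})=j^n(\phi,\Sigma_{u_0}\cdots\Sigma_{u_n}\phi)+O_n(j^{n+1})+o(1).
\]
The means of the $y_u$ are negligible by Lemma~\ref{lem-Bethe}(ii). Summing over paths, Lemma~\ref{lem-spectral} and \eqref{eq-fixed} give
\[
J^n\|\bar Q\|_\op^{n+1}\le2(n+1)+o_d(1).
\]
Since $n$ is arbitrary, $\|\bar Q\|_\op\le1/J_0+o_d(1)$.

On the other hand, Lemma~\ref{lem-Bethe}(ii), \eqref{eq-fixed} and Lemma~\ref{lem-site}(iv) give $\|(C_{J_0}-\bar Q)_+\|=o_d(1)$. Therefore
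\[
\chi(J_0)-o_d(1)\le\iint\bar Q\le\|\bar Q\|_\op\le1/J_0+o_d(1).
\]
This forces $J_0=J_*$. Since $J_*\chi(J_*)=1$, it also forces $\iint(\bar Q-C_{J_*})=o_d(1)$. The kernels are bounded by one, so $\|\bar Q-C_{J_*}\|=o_d(1)$. By Lemma~\ref{lem-large}, $\|\Delta\|=o_d(1)$.

\medskip\noindent{\bf Step 3: contraction.} For large $d$, Lemma~\ref{lem-site}(i) now applies to $\pi_{t\Delta}$ for all $t\in[0,1]$. Integrating in $t$ gives $\|Q(\pi_\Delta)-Q(\pi)\|\le(1-\theta)\|\Delta\|$. Averaging \eqref{eq-one} over vertices, we get
\[
\|\Delta\|\le(1-\theta)\|\Delta\|+O(d^{-1/2}\delta)+o(1).
\]
Also, \eqref{eq-cavity} and \eqref{eq-one} give $\delta\le O(\|\Delta\|)+O(d^{-1/2}\delta)+o(1)$. Thus $\delta\le O(d^{-1/2})\delta+o(1)$. So $\delta=o(1)$ for every large $d$ in our sequence, which is the required contradiction. \qed

\appendix

\section{Supplementary proofs in Section~\ref{sec-prelim}}

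\subsection{Proof of Lemma~\ref{lem-site}}\label{app-site}

(i) The covariance operator of $\sigma\otimes\sigma$ under $\mu_{J_0^2C,0}$ is compact. By GKS it has a nonnegative kernel, and hence a top eigenvector $A\ge0$ with $\|A\|=1$. By the Lebowitz inequality,
\[
\Var((\sigma,A\sigma))=2\tr(ACAC)+\int u_4(t_1,t_2,t_3,t_4)A(t_1,t_2)A(t_3,t_4)\dd t\le2\chi(J_0)^2 .
\]
Equality in $\tr(ACAC)\le\chi(J_0)^2$ forces $A$ to be constant. In that case the integral is strictly negative, since $u_4$ is continuous and equals $-2$ on the diagonal. So the inequality is strict. Now use $J_0\chi(J_0)\le1$. The bound persists for nearby $J$ and $\rho$ because $|(\sigma,A\sigma)|\le\|A\|$.

(ii) By (i), for $J$ near $J_0$ the map $A\mapsto T(J^2A)$ is $(1-\theta)$-Lipschitz on a fixed ball around $C$. It moves $C$ by $O(|J-J_0|)$. The unperturbed iterates converge to $C$. So, for small $\zeta$ and $|J-J_0|$, the sequence $A_n$ enters the ball and stays there. Then $\limsup_n\|A_n-C\|=O(\zeta+|J-J_0|)$. In particular, $\chi$ is continuous at $J_*$, which gives $J_*\chi(J_*)=1$.

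(iii) Otherwise, take $A_i\in\cK_{J_0}$ with $\|A_i-C\|\ge\eta$ and $J_0\|T(J_0^2A_i)\|_\op\to1$. Pass to a weak limit $A\in\cK_{J_0}$. Since $\iint(C-A_i)\ge\eta^2$, we have $A\ne C$. By dominated convergence, $T(J_0^2A_i)\to T(J_0^2A)$ in norm. Thus $0\le T(J_0^2A)\le C$ and $\|T(J_0^2A)\|_\op\ge\chi(J_0)$.

A nonnegative top eigenvector of $T(J_0^2A)$ must then be a top eigenvector of $C$, so it is constant. This forces $T(J_0^2A)=C=T(J_0^2C)$. The convex function $\Lambda(\cdot,0)$ therefore has the same gradient at $J_0^2A$ and $J_0^2C$. Its second derivative along the segment vanishes, so $(\sigma,(C-A)\sigma)$ is $\mu$-a.s.\ constant.

The atom $\sigma\equiv1$ shows that this constant is $\iint(C-A)$. But the $\mu$-mean is $(C-A)\cdot T(0)$, which is strictly smaller because $T(0)<1$ off the diagonal. This is a contradiction.

(iv) We show by induction that $\|(C^{(n)}-A_i)_+\|\to0$ for each $n$. The case $n=0$ is assumed. Given the claim for $n$, Lipschitz continuity yields
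\[
A_i=T\big(J_0^2\max(A_i,C^{(n)})\big)+o(1).
\]
The first term on the right is at least $C^{(n+1)}$ by GKS. Finally, let $n\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem-tree}}\label{app-tree}

The measure $\nu_n$ is the root marginal of the ferromagnet on the $k$-ary tree of depth $n$. By GKS, its moments increase with $n$. Expanding the exponential shows that $\ell_{\nu_n}$ converges pointwise. So $\nu_n$ converges in total variation to a fixed point, which is symmetric under $\sigma\mapsto-\sigma$.

(i) Clearly $\chi_r\le\lambda^r$. Let $f$ be an odd polynomial in finitely many variables $(\phi_i,\sigma)$, with $\phi_i$ bounded. For some $L$, both $LS+f$ and $LS-f$ are increasing. For $u,v$ at distance $r$, FKG gives
\[
0\le\E^0\big[(LS+f)(\sigma_u)\,(LS-f)(\sigma_v)\big]=L^2\chi_r-\int fP^rf\dd\pi .
\]
Such $f$ are dense among the odd functions in $L^2(\pi)$. Hence $\liminf\chi_r^{1/r}\ge\lambda$.

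(ii) Monotonicity follows from GKS and (i). For the second claim, work in a finite ball with free boundary. Let $e=xy$ lie on the path from $u$ to $v$, and give it its own coupling $j_e\le1$. Put $X=(\sigma_x,\sigma_y)$, and let $\E'$ refer to the system without $e$. By the flip symmetry of each of its two components,
\[
\E[S(\sigma_u)S(\sigma_v)]=\frac{\E'[S(\sigma_u)S(\sigma_v)\sinh(j_eX)]}{\E'[\cosh(j_eX)]}.
\]
By GKS, the numerator is an odd power series in $j_e$ with nonnegative coefficients. Therefore
\[
j_e\,\partial_{j_e}\log\E[S(\sigma_u)S(\sigma_v)]\ge1-j_e\tanh j_e\ge1/5 .
\]
Edges off the path contribute nonnegatively. So $\chi_r/J^{r/5}$ is nondecreasing, and we apply (i).

(iii) Take $g=\sigma_u(0)$ in the first case, and $g=L(S(\sigma_u)+S(\sigma_w))$ with $L$ large in the second. Then $g\pm f$ are increasing. Let $\varphi$ be the conditional expectation of $f$. It is a smooth function of the paths $\sigma_z\in\cH$ at distance $r+1$ from $u$, which act as external fields on $B_r(u)$.

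If $y$ is the parent of $z$, the derivative of $\varphi$ in $\sigma_z(t)$ is $j\Cov(f,\sigma_y(t))$, computed in these fields. FKG, DSS and GKS give
\[
|\Cov(f,\sigma_y(t))|\le\Cov(g,\sigma_y(t))\le\E^0[g\,\sigma_y(t)]\le L'\lambda^r,
\]
with $L'$ independent of $r$. So with $F=jL'\lambda^r\sum_zS(\sigma_z)$, both $F+\varphi$ and $F-\varphi$ are increasing. By FKG for $\E^0$,
\[
\Var\varphi\le\Var F\le(jL')^2\lambda^{2r}\,dk^r\sum_{i\ge0}k^i\lambda^{2i}.
\]
This tends to zero when $k\lambda^2<1$. \qed

\subsection{Proof of Lemma~\ref{lem-large}}\label{app-large}

For symmetric $\psi$, we have $\log\ell_\psi(\sigma)=\frac{j^2}2(\sigma,Q(\psi)\sigma)+O(j^4)$. This gives $Q(\pi)=Q(\nu)+O(d^{-1})$ and \eqref{eq-pi}. It also gives
\[
\log\bar\kappa(\sigma,\sigma')=\tfrac{j^2}2\big[(\sigma,\sigma')^2-(\sigma,Q(\nu)\sigma)-(\sigma',Q(\nu)\sigma')+\|Q(\nu)\|^2\big]+O(j^4),
\]
which is \eqref{eq-kappa}. Likewise $Q(\nu_{n+1})=T(J^2Q(\nu_n))+O(d^{-1})$ and $Q(\nu_0)=T(0)$. Hence $Q(\nu)\to C$ by Lemma~\ref{lem-site}(ii), and the limits of $\pi$ and $\Phi$ follow.

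On odd functions, $P$ has kernel $j(\sigma,\sigma')+O(j^3)$ with respect to $\pi$. The operator with kernel $(\sigma,\sigma')$ has norm $\|Q(\pi)\|_\op$, which tends to $\chi(J_0)$. \qed

\section{Supplementary proofs in Section~\ref{sec-para}}

\subsection{Proof of Lemma~\ref{lem-entropy} for a weak field}\label{app-weak}

Here constants depend on $d$ and $\bar J$. Take $\epsilon=1$, so that part (i) is trivial. Let $\mathcal N$ be the set of nonconstant paths. Then $\pi(\mathcal N)=O(\Gamma^2)$. Put $x=|\rho-\pi|(\mathcal N)$.

The kernel $\bar\kappa(\sigma,\sigma')-\bar\kappa(1,\sigma')-\bar\kappa(\sigma,1)+\bar\kappa(1,1)$ is bounded and vanishes outside $\mathcal N\times\mathcal N$. It has the same integral as $\bar\kappa-1$ against $(\rho-\pi)^{\otimes2}$. So the left side of \eqref{eq-entropy} is at most $O(x^2)$.

Let $F=Lx\,\mathbf 1_{\mathcal N}\operatorname{sign}(\mathrm d\rho/\mathrm d\pi-1)$. Since $x\le2$,
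\[
D(\rho\|\pi)\ge\int F\dd(\rho-\pi)-\int(e^F-1-F)\dd\pi\ge x^2\big(L-\pi(\mathcal N)L^2e^{2L}\big).
\]
Choosing $L$ large and then $\Gamma$ small proves \eqref{eq-entropy}. On $\Omega^2$, use the same argument with $\mathcal N$ the set of pairs containing a nonconstant path. \qed

\subsection{Proof of Lemma~\ref{lem-moments}}\label{app-moments}

Here constants may depend on $d,J,\Gamma,f$, but not on the parameter $\vartheta>0$. Partition $\Omega$ into finitely many cells of positive $\pi$-measure, all but one of diameter at most $\vartheta$ in $\cH$. Since $\kappa$ is bounded, we can make the exceptional cell so small that configurations with more than $\vartheta N$ paths in it contribute at most $e^{-N}$ to $\mathcal L$.

On the other configurations, replace $\kappa$ by its average $\kappa^\vartheta$ over pairs of cells. This changes the integrand by a factor $e^{O(\vartheta N)}$. Averaging each path over its cell changes $Q(\bs)$ and $f_N$ by $O(\vartheta)$.

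Let $\omega$ be the empirical law, over directed edges, of the two cells and the sign. Let $\rho$ be its vertex marginal, regarded as a measure on $\Omega$ whose $\pi$-density is constant on cells. Let $\omega_\rho$ be the law on such triples that is proportional to $\kappa^\vartheta\,\rho\otimes\rho$. By Stirling's formula, the expected contribution of the type $\omega$ is $e^{N\Psi(\omega)+o(N)}$, where
\[
\Psi(\omega)=-D(\rho\|\pi)+\frac d2\log\iint\bar\kappa\dd\rho\dd\rho-\frac d2D(\omega\|\omega_\rho).
\]
For small $\vartheta$, Lemma~\ref{lem-entropy}(ii) applies to every type that meets $\cG$. With Pinsker's inequality, it gives
\begin{equation}\label{eq-type}
\Psi(\omega)\le-c''\|\omega-\omega_\pi\|_1^2,
\end{equation}
where $c''>0$ does not depend on $\vartheta$. Also $\Psi(\omega_\pi)=0$, and types near $\omega_\pi$ lie inside $\cG$. There are polynomially many types. Letting $N\to\infty$ and then $\vartheta\to0$ gives $\E\mathcal L=e^{o(N)}$. The same calculation on $\Omega^2$, without signs and with kernel $\bar\kappa\otimes\bar\kappa$, bounds $\E\bar{\mathcal L}^2$.

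For the last assertion, \eqref{eq-type} lets us assume that $\|\omega-\omega_\pi\|_1\le\eta'$, for a small $\eta'$ depending on $f$ and $\eta$. Then $\|Q(\bs)-Q(\pi)\|\le\eta$ if $\vartheta$ is small.

Given the type and the cells of the vertices, the graph is generated in two steps. Within each cell, assign the prescribed marks (opposite cell, sign) uniformly to the half-edges. Then match compatible half-edges uniformly. The neighborhood of a random vertex is asymptotically the Markov chain with edge law $\omega$. So the conditional mean of $f_N$ is $\E^\pm f+O(\eta'+\vartheta)+o(1)$.

A switching changes $Nf_N$ by a bounded amount. By Azuma's inequality, a deviation of $\eta/2$ from the mean has probability at most $e^{-c'''N}$, with $c'''$ independent of $\vartheta$. Choosing $\vartheta$ small enough absorbs the factor $e^{O(\vartheta N)}$. \qed

\section{Supplementary proofs in Section~\ref{sec-glass}}

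\subsection{Proof of Lemma~\ref{lem-positive}}\label{app-positive}

Write $Q=Q(\bs)$ and fix $0<\tau<1/2$. We first show that $Q$ is asymptotically invariant under time shifts, by an argument in the spirit of \cite{WO15}. Let
\[
c_{uv}(a)=\langle\sigma_u(a)\sigma_u(a+\tau)\sigma_v(0)\sigma_v(\tau)\rangle .
\]
On each interval of $a$ where the cyclic order of the four times is fixed, this has the form
\[
\Tr\big(O_1e^{-t_1H}O_2e^{-t_2H}O_3e^{-t_3H}O_4e^{-t_4H}\big)\big/\Tr e^{-H}.
\]
Here $O_i\in\{Z_u,Z_v\}$, and the $t_i\ge0$ are affine in $a$ and sum to one. The expression extends analytically to the vertical strip over that interval. By H\"older's inequality for Schatten norms, its modulus there is at most one.

On the line between two adjacent strips, at imaginary part $t$, the two extensions differ by at most two exchanges of $Z_u$ with $e^{\pm\mathrm itH}Z_ve^{\mp\mathrm itH}$. By H\"older's inequality again, each exchange costs at most the norm of their commutator. The Lieb--Robinson bound \cite{LR72} says that this norm tends to zero as $\operatorname{dist}(u,v)\to\infty$. The convergence is locally uniform in $t$, and uniform over signed graphs of degree $d$.

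Thus every weak-$*$ limit of these piecewise analytic functions, as $\operatorname{dist}(u,v)\to\infty$, is entire and bounded. By Liouville's theorem it is constant. Inside each strip, the convergence is locally uniform. On the real line, the $c_{uv}$ are uniformly Lipschitz, since each path has jump intensity at most $\Gamma$. Hence $\sup_a|c_{uv}(a)-c_{uv}(0)|\to0$, and
\begin{equation}\label{eq-shift}
\big\langle(Q(a,a+\tau)-Q(0,\tau))^2\big\rangle=\frac2{N^2}\sum_{u,v}\big(c_{uv}(0)-c_{uv}(a)\big)\to0 .
\end{equation}

Given the configurations at times $0$ and $1/2$, the two halves of the time circle are independent and are mirror images in law. So any bounded function $F$ of one half satisfies $\langle F\cdot F^{\rm refl}\rangle\ge0$, where $F^{\rm refl}$ is its reflection. Apply this to $F=\sigma_u(\tau/2)\,Q(0,\tau)_-$ and average over $u$:
\[
\big\langle Q(-\tau/2,\tau/2)\,Q(0,\tau)_-\,Q(-\tau,0)_-\big\rangle\ge0 .
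\]
By \eqref{eq-shift}, the left side is $-\langle Q(0,\tau)_-^3\rangle+o(1)$. So $Q(0,\tau)_-\to0$ in Gibbs probability. Stationarity and dominated convergence finish the proof. \qed

\subsection{Proof of Lemma~\ref{lem-Bethe}}\label{app-Bethe}

Let $R=2r+4$. Choose $n$ uniformly from $\{0,\dots,T-1\}$, and choose independent uniform vertices $x_1,x_2,\dots$. Draw a configuration from the Gibbs measure. Let $\mathsf p$ be the Gibbs measure conditioned on its paths in $B_R(x_1)\cup\dots\cup B_R(x_n)$. We let $T\to\infty$ sufficiently slowly with $N$.

\medskip\noindent{\bf Part (ii).} Given all other paths, the pinned paths have density $e^{O(T)}$ with respect to the product of copies of $\mu$. So the law of the unpinned paths under $\mathsf p$ has density at most $e^{O(T)}$ with respect to their Gibbs law. Comparing the overlap of two independent samples under the two laws gives
\[
\E\Big(\frac1N\sum_v|m_v|^2\Big)^2\le e^{O(T)}\mathfrak q_N+o(1)=o(1).
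\]
The claim about $\bar Q_-$ follows from Lemma~\ref{lem-positive} and Jensen's inequality.

\medskip\noindent{\bf Part (i).} Let $x,x'$ be two further uniform vertices. Let $f$ and $g$ be functions, bounded by one, of the paths in $B_R(x)$ and $B_R(x')$ respectively. As balls are pinned one by one, the conditional means of $f$ form a martingale. Its squared increments have total expectation at most one. Regarding $B_R(x')$ as the next pinned ball, we get $\E\Cov_{\mathsf p}(f,g)^2\le1/T$.

Every marginal of $\mathsf p$ on a bounded number of unpinned vertices has a density whose logarithm is uniformly bounded and uniformly Lipschitz. Such densities form a precompact family in $L^1$, by tightness of $\mu$ and the Arzel\`a--Ascoli theorem. So finitely many test functions control total variation to any given accuracy. It follows that, w.h.p., the paths in $B_R(x)$ and in $B_R(x')$ are independent under $\mathsf p$ up to $o(1)$ in total variation.

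Now choose two uniform directed edges $ab$ and $a'b'$. Let $\mathsf p^-$ be the pinned measure with both edges removed. Let $A,B,A',B'$ be the paths on the four branches of depth $R-1$ at their endpoints. Removing the edges multiplies the measure by a bounded function of $(A,B)$ and a bounded function of $(A',B')$. Hence these two pairs are asymptotically independent under $\mathsf p^-$.

Replace the two edges by $ab'$ and $a'b$, keeping their signs. Up to an event of probability $o(1)$, this preserves the law of the signed graph with its chosen edges, and it leaves the pinned balls unchanged. It changes the law of the pinned paths by a bounded density. Therefore $(A,B')$ and $(A',B)$ are also asymptotically independent under $\mathsf p^-$.

So all four branches are asymptotically independent. Restoring $a'b'$ shows that, for all but $o(N)$ edges $ab$, the two branches become asymptotically independent once the weight of $ab$ is divided out.

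Finally, consider any subsequential limit of the marginal density on a tree ball $B_{r+1}(v)$ whose edges all have this property. Subtract the edge interactions from its logarithm. For each edge, the remainder is a function of one side plus a function of the other. Since any two vertices are separated by an edge, the remainder is a sum of single-site terms. At interior vertices these terms are constant, by the Gibbs property. The limit is therefore a Markov field on a tree, with weights on the leaves. Its cavity marginals are the limits of the $\psi_{u\to w}$, and its subtree marginals have the stated form. \qed

\subsection{Proof of Theorem~\ref{thm-main}(ii) for a weak field}\label{app-weak2}

Here constants depend on $d$ and $\bar J$. All errors are in root mean square and are understood up to $o(1)$. By \eqref{eq-BP}, the restrictions of $\psi_{u\to v}-\nu$ and $\rho_u-\pi$ to nonconstant paths have total variation $O(\Gamma^2\delta)$.

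Let $x_{u\to v}$ be half the log-ratio of the masses that $\psi_{u\to v}$ gives to the constant paths $+1$ and $-1$. Then
\[
\delta=O(\rms{x_{u\to v}})+O(\Gamma^2\delta).
\]
Since $\rms{m_u}=o(1)$ and $\pi$ is symmetric, the corresponding half log-ratio for $\rho_u$ is $O(\Gamma^2\delta)$. By \eqref{eq-BP}, this means that
\[
x_{u\to v}+\frac12\log\frac{\ell_{v\to u}(+1)}{\ell_{v\to u}(-1)}=O(\Gamma^2\delta).
\]
Up to $O(\Gamma^2\delta)$, the nonconstant paths contribute the same nonnegative amount to the numerator and the denominator. The second term therefore has modulus at most
\[
\operatorname{artanh}\big(\tanh j\,\tanh|x_{v\to u}|\big)+O(\Gamma^2\delta)\le|x_{v\to u}|\tanh j+O(\Gamma^2\delta).
\]
Hence $\rms{x_{u\to v}}=O(\Gamma^2\delta)+o(1)$, and so $\delta=O(\Gamma^2\delta)+o(1)$. For small $\Gamma$, this gives $\delta=o(1)$, as required. \qed

\end{document}
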